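# Irreducible sub-bundles of chiral blocks and their monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simple currents and diagram automorphisms split the bundles of WZW chiral blocks into sub-bundles, whose ranks are the subject of the trace formulas of Fuchs and Schweigert. We prove that at large level these pieces are irreducible, provided that one insertion carries a fixed non-zero weight and a mild numerical condition holds. Moving that one insertion already generates a Zariski dense monodromy group on each piece, and different pieces are independent. This holds for every simple Lie algebra, and the level need not be prime.

## 1 Chiral blocks with light and heavy insertions

The chiral blocks of a WZW model are the solutions of the Ward identities on a tensor product of integrable level $k$ modules $\mathcal H_\nu$, one for each marked point of a complex curve. They form a vector bundle with a projectively flat connection over the moduli space of pointed curves [3]. We let $k$ grow and keep the following data fixed.

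- A simple Lie algebra $\mathfrak g$, with simply connected group $G$, compact form $K$, center $Z$ and highest root $\theta$, normalized by $(\theta,\theta)=2$. We write $V_\nu$ for the irreducible $G$-module of highest weight $\nu$, and $\kappa=k+h^\vee$.
- A smooth projective curve $C$ of genus $g$.
- *Light* insertions: a moving point $p$ with a dominant weight $\mu\neq0$, and fixed points $p_1,\dots,p_m$ with dominant weights $\mu_1,\dots,\mu_m$.
- *Heavy* insertions: fixed points $q_1,\dots,q_r$ with weights $\lambda_j=kx_j$, where $x_j$ is a rational point of the open fundamental alcove. Fixed points of simple currents arise in this way.

Both $m$ and $r$ may be zero. A level is *allowed* if the $\lambda_j$ are integral and the sum of all the weights lies in the root lattice. For other levels the blocks are undefined or zero. We denote the space of blocks by $B$.

Let $\epsilon_j\in(0,\frac12]$ be the smallest distance from $\mathbb Z$ of a number $\alpha(x_j)$, with $\alpha$ a root. Throughout we assume
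$$\delta:=g-1+\tfrac12\sum_j\epsilon_j>\tfrac12,\qquad\text{and}\quad\delta>1\ \text{ if }\ \mathfrak g=\mathfrak{sl}(2).\tag{1}$$
This always holds for $g\ge3$, and for $g=2$ unless $\mathfrak g=\mathfrak{sl}(2)$ and $r=0$. In genus $0$ and $1$ it asks for enough heavy points.

Put $t_j=\exp(2\pi i x_j)$, and choose a multiple $e$ of $|Z|$ with $t_j^e=1$ for all $j$. Let $\pi$ be the fundamental group of $C\setminus\{q_j\}$ modulo the relations $c_j^e=1$, where $c_j$ encircles $q_j$. By (1), $\pi$ is a Fuchsian group. It therefore has a torsion-free normal subgroup $\pi'$ of finite index on which all homomorphisms $\pi\to Z$ are trivial. Let $C'\to C$ be the associated Galois cover, with group $D=\pi/\pi'$.

Moving $p$ gives a projective action on $B$ of the *point-pushing group* $\Pi=\pi_1(C\setminus\{p_i,q_j\})$. Let $\Pi'\subset\Pi$ be the preimage of $\pi'$, and let $\mathcal K\subset GL(B)$ be the Zariski closure of the group of all linear lifts of the action of $\Pi'$. We write $\mathbb B$ for the bundle of blocks as a function of $p$, pulled back to $C'$. It is extended over the punctures in section 3.

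## 2 Symmetries and sub-bundles

Let $\Gamma$ be the group of pairs $\gamma=(\zeta,\sigma)$, with $\zeta\in\mathrm{Hom}(\pi,Z)$ and $\sigma$ a diagram automorphism of $\mathfrak g$, such that

- $\sigma$ fixes $\mu$ and all $\mu_i$;
- $\zeta(c_j)\,\sigma(t_j)$ is conjugate to $t_j$ for all $j$.

If the central element $\zeta(c_j)$ is read as a simple current $\mathrm J_j$, the second condition says $\mathrm J_j\star\sigma\lambda_j=\lambda_j$. The finite group $\Gamma$ does not depend on $k$, and it acts projectively on $\mathbb B$ by operators $\Theta_\gamma$.

In genus zero, the pairs with $\sigma=1$ give the operators $\Theta_{\mathrm J_1,\dots,\mathrm J_r}$ of Fuchs and Schweigert [1,2], and those with $\zeta=1$ give their $\Theta_{\sigma,\dots,\sigma}$. These authors conjectured formulas for the traces and proposed the Fourier transforms of the traces as dimensions of irreducible sub-bundles. The traces have been studied since, see e.g. [4,5,6], but they do not decide whether the pieces are irreducible. The closest results on that question are the following.

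- For $\mathfrak{sl}(2)$ at prime roots of unity, the mapping class group acts irreducibly [7,8]. Density in the $SO(3)$ theory at prime roots is proved in [11] for closed surfaces and in [12] with arbitrary colors.
- For $\mathfrak{sl}(2)$ at any level, Koberda and Santharoubane [9] show that pushing a point of spin $\frac12$ gives an irreducible representation.
- For $\mathfrak{sl}(N)$ in genus zero, density is known for the Jones–Wenzl braid representations [10].
- Non-trivial modular invariants force reducibility [13].

Our results apply to every $\mathfrak g$, every $\mu\ne0$ and all large levels, including the cases in which the blocks are reducible.

**Theorem 1.** *Fix $n\ge1$. For all sufficiently large allowed $k$, the operators*
$$(\Theta_{\gamma_1}\otimes\cdots\otimes\Theta_{\gamma_n})\circ s,\qquad\gamma_1,\dots,\gamma_n\in\Gamma,\quad s\in S_n,$$
*form a basis of the holomorphic endomorphisms of $\mathbb B^{\otimes n}$ on $C'$. They also form a basis of the commutant of $\mathcal K$ in $B^{\otimes n}$.*

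In particular the $\Theta_\gamma$ span a twisted group algebra $\mathcal A$ of dimension $|\Gamma|$. Let $U_\psi$ be its simple modules, and write $B=\bigoplus_\psi B_\psi\otimes U_\psi$.

**Theorem 2.** *For all sufficiently large allowed $k$,*
$$\boxed{\ \prod_\psi SL(B_\psi)\ \subset\ \mathcal K\ \subset\ \prod_\psi GL(B_\psi)\ }\tag{2}$$
*Thus the $B_\psi$ are irreducible and pairwise inequivalent. Their dimensions are*
$$\boxed{\ \dim B_\psi=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\mathrm{Tr}_{U_\psi}(\Theta_\gamma^{-1})\,\mathrm{Tr}_B(\Theta_\gamma)=\frac{\dim U_\psi}{|\Gamma|}\,\dim B\,\big(1+O(k^{-1})\big)\ }\tag{3}$$

**Corollary.** *For all sufficiently large allowed $k$:*

(a) *The commutant of $\Pi$ is spanned by those $\Theta_{(\zeta,\sigma)}$ for which $\zeta(\pi)$ acts trivially on $V_\mu$.*

(b) *The monodromy over the whole moduli space permutes the summands $B_\psi\otimes U_\psi$. The fiber of an irreducible flat sub-bundle has the form $\bigoplus_{\psi\in O}B_\psi\otimes U'_\psi$, where $O$ is one orbit and $U'_\psi\subset U_\psi$. Every flat endomorphism lies in $\mathcal A$, and there are at most $|\Gamma|$ irreducible summands.*

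Here are two examples.

- For $G_2$, $F_4$ and $E_8$ the group $\Gamma$ is trivial. In every genus $g\ge2$, and for any fixed weights that are not all zero, point-pushing is Zariski dense in $PGL(B)$ at all large levels.
- For $\mathfrak{sl}(2)$ on $\mathbb P^1$, take one light point and $r\ge9$ insertions of the simple current fixed point. Then $\Gamma=\mathbb Z_2^{\,r-1}$, and the pieces defined in [1,2] are the irreducible ones.

The idea of the proof is to evaluate blocks at a $G$-bundle $E$. This gives a map from $\mathbb B$ to the vector bundle $E(V_\mu^*)$, whose rank does not grow with $k$. We show that for generic $E$ all maps from $\mathbb B$ to this bundle come from evaluations. Using the universal bundle to pass between a curve and its moduli space goes back to Narasimhan and Ramanan [14], and the computation resembles Mukai's inversion theorem [15]. Density is deduced with Larsen's method of moments [24].

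## 3 Interlude: Moduli of $G$-bundles

Let $\mathcal M$ be the stack of $G$-bundles on $C$ with a Borel reduction at each $q_j$. It is smooth and irreducible. We use the following known facts.

- **Equivariant bundles** [16]. $\mathcal M$ is isomorphic to the stack of $D$-equivariant $G$-bundles $E$ on $C'$ on which $c_j$ acts at its fixed point by a conjugate of $t_j$. Away from the $q_j$, $E$ is the pull-back of the bundle on $C$. Let $z$ be a coordinate at $q_j$, and trivialize the bundle on $C$ near $q_j$. If the reduction is the translate of the standard one by $h\in G$, then an associated bundle $E(W)$ is locally generated by the sections $z^{-\nu(x_j)}hw_\nu$, where $w_\nu\in W$ has weight $\nu$.

- **Stability** [16,20]. $E$ is stable (semistable) if $\deg E_P(\mathfrak g/\mathfrak p)>0$ ($\ge0$) for all $D$-invariant reductions to maximal parabolic subgroups $P$. Stable points correspond homeomorphically to conjugacy classes of representations $\rho:\pi\to K$ with finite centralizer and with $\rho(c_j)$ conjugate to $t_j$. Vector bundles associated with semistable points, and their tensor products, are semistable of degree zero on $C'$.

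- **Blocks as sections** [18]. $\mathrm{Pic}\,\mathcal M$ is torsion-free. Let $\mathcal L_k$ be the line bundle of level $k$ with weights $kx_j$ at the $q_j$. For an auxiliary point $\infty\in C$, the stack $\mathcal M$ is the quotient of the product of the affine Grassmannian and $r$ flag varieties by $G(C\setminus\infty)$. This identifies $B$ with the sections of $\mathcal L_k$ tensored with the fibers of $E(V_\nu^*)$ at the light points, $\nu$ being the respective weight.

- **Moduli space** [16,17,19]. The semistable locus has a projective good moduli space $\varpi:\mathcal M^{ss}\to M$. Hence $\varpi_*$ is exact and preserves coherence. The line bundle $\det R\Gamma(C',\mathrm{ad}\,E)^{-1}$ is a positive rational power of $\mathcal L_k$, and a power of it descends to an ample bundle on $M$.

Let $\mathcal E$ be the universal bundle on $\mathcal M\times C'$, and choose points $p_i'\in C'$ above the $p_i$. The affine Grassmannian and the flag varieties carry only constant functions, and $G(C\setminus\infty)$ surjects onto $G^m$ by evaluation at the $p_i$. Hence for any $G$-modules $W_i$,
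$$H^0\Big(\mathcal M,\bigotimes_i\mathcal E(W_i)_{p_i'}\Big)=\bigotimes_iW_i^G.\tag{4}$$

We set
$$\mathcal V=\mathcal E(V_\mu^*),\qquad\mathcal R=\bigotimes_i\mathcal E(V_{\mu_i}^*)_{p_i'},\qquad\mathbb B=\mathrm{pr}_{C'*}(\mathcal V\otimes\mathcal R\otimes\mathcal L_k).$$
By Lemma 1 below and Hartogs' theorem, $\mathbb B$ can be computed on $\mathcal M^{ss}$. It is therefore coherent. Being torsion-free, it is a vector bundle, and it extends the bundle of blocks to all of $C'$.

Let $\hat\Gamma\supset\Gamma$ be the group obtained by dropping the condition that $\sigma$ fix the $\mu_i$. An element $(\zeta,\sigma)\in\hat\Gamma$ acts on $\mathcal M$ by applying $\sigma$ to the structure group and multiplying the $D$-action by $\zeta$. On representations this is $\rho\mapsto\zeta\cdot(\sigma\circ\rho)$.

This action does not change the vector bundles $\mathrm{ad}\,E$ and $E(V_\mu^*)$ on $C'$. So $\gamma^*\mathcal V\cong\mathcal V$ and, since $\mathrm{Pic}\,\mathcal M$ is torsion-free, $\gamma^*\mathcal L_k\cong\mathcal L_k$. For $\gamma\in\Gamma$ we also have $\gamma^*\mathcal R\cong\mathcal R$. Transport of sections along $\gamma$ then defines $\Theta_\gamma$, up to a scalar.

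Finally, fix $b>0$ such that $\mathcal L_b$ descends to an ample bundle $\mathcal O(1)$ on the finite quotient $M/\hat\Gamma$. We write $k=k_1+bN$ with $0\le k_1<b$. There are finitely many $k_1$, so we may fix one and let $N$ grow.

## 4 Generic bundles

Let $\mathcal M^\circ$ be the open substack of stable bundles with automorphism group $Z$ and with trivial stabilizer in $\hat\Gamma$.

If $\rho$ has dense image, then it defines a point of $\mathcal M^\circ$. Indeed, its centralizer is $Z$. A relation $\zeta\cdot(\sigma\circ\rho)=u\rho u^{-1}$ forces $\sigma=\mathrm{Ad}\,u$, so that $\sigma=1$, $u\in Z$ and $\zeta=1$.

**Lemma 1.** *The complement of $\mathcal M^\circ$ in $\mathcal M$ has codimension at least two, and $\dim M\ge2$. For each $n$ there are $n$ stable points, in different $\hat\Gamma$-orbits, whose joint representation $\pi\to K^n$ has dense image.*

*Proof.* A non-stable bundle has a reduction to some $P$ with $\deg E_P(\mathfrak g/\mathfrak p)\le0$. Compare the dimension of $\mathcal M$ with that of the stack of equivariant $P$-bundles. The difference is minus the Euler characteristic of the $D$-invariant cohomology of $E_P(\mathfrak g/\mathfrak p)$. By Riemann–Roch it equals
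$$-\frac{\deg E_P(\mathfrak g/\mathfrak p)}{|D|}+(g-1)\dim G/P+\sum_j\sum_\alpha\{\alpha(x_j)\},$$
where for each $j$ we sum the fractional parts over a set of $\dim G/P$ roots. This is at least $\delta\dim G/P$. It exceeds $1$ by (1), because $\dim G/P\ge2$ unless $\mathfrak g=\mathfrak{sl}(2)$. So the non-stable locus has codimension at least two. Also
$$\dim M=(g-1)\dim G+r\,\#\{\text{positive roots}\}\ \ge\ \delta\dim G>1.$$

Next let $\rho$ be stable with image in a proper closed subgroup $H\subset K$. Decompose the Lie algebra of $K$ orthogonally as $\mathfrak k=\mathfrak h\oplus\mathfrak m$. Then $\dim\mathfrak m\ge2$, since a one-dimensional $\mathfrak m$ would be central.

The element $\rho(c_j)$ is regular, so its fixed space in $\mathfrak k$ is a Cartan subalgebra $\mathfrak h_0\oplus\mathfrak m_0$. Let $\mathfrak h_1$ and $\mathfrak m_1$ be the orthogonal complements of $\mathfrak h_0$ in $\mathfrak h$ and of $\mathfrak m_0$ in $\mathfrak m$. The roots restricted to $\mathfrak m_0$ span its dual, so for generic $y\in\mathfrak m_0$ the rank of $\mathrm{ad}\,y$ is at least $2\dim\mathfrak m_0$. On the other hand, $\mathrm{ad}\,y$ kills the Cartan subalgebra and maps $\mathfrak h_1$ to $\mathfrak m_1$, so its rank is at most $2\dim\mathfrak m_1$. Hence $\dim\mathfrak m_1\ge\frac12\dim\mathfrak m$.

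Weil's formula [25] states that $\dim H^1(\pi,\mathfrak m)$ is at least $(2g-2)\dim\mathfrak m$ plus the sum of the codimensions of the fixed spaces of the $\rho(c_j)$. Therefore
$$\dim_{\mathbb R}H^1(\pi,\mathfrak m)\ge(2g-2+\tfrac r2)\dim\mathfrak m\ge4\delta>2 .$$

The space $\mathrm{Hom}(\pi,K)$ is smooth at $\rho$, with tangent space $Z^1(\pi,\mathfrak k)$. The representations conjugate into $H$ form a semialgebraic set. Its dimension is bounded by that of the spaces $Z^1(\pi,\mathfrak h)+B^1(\pi,\mathfrak k)$, which have codimension $\dim H^1(\pi,\mathfrak m)$. There are only countably many conjugacy classes of closed subgroups. So the stable points with non-dense image lie in a countable union of sets of real codimension greater than two. This proves the first claim, and shows that uncountably many points have dense image.

Choose $n$ such points for which no two of the representations $\mathrm{Ad}\,\rho$ are conjugate under $\mathrm{Aut}\,\mathfrak k$. Each choice excludes only finitely many others. By Goursat's lemma the joint image is dense in $K^n$. ∎

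## 5 Poles of the connection

In a local coordinate $z$ for $p$, the connection is $\nabla_z=\partial_z-L_{-1}$. A change of coordinate alters it by a holomorphic scalar one-form. So it induces a well-defined connection on $\mathrm{End}(\mathbb B^{\otimes n})$.

**Lemma 2.** *The connection on $\mathbb B$ has at most simple poles, located above the $p_i$ and $q_j$. The eigenvalues of its residues are $O(1/k)$.*

*Proof.* Center $z$ at one of these points, with weight $\lambda$. Put $x=x_j$ in the heavy case and $x=0$ in the light case. By propagation of vacua [21], a block is an invariant linear form $\beta(z)$ on $V_\mu\otimes V_\lambda\otimes W$. Here $W$ is the tensor product of the $V_\nu$ at the remaining points and the vacuum module at $\infty$.

Let $J^a$ be an orthonormal basis of $\mathfrak g$. On $V_\mu\subset\mathcal H_\mu$ one has $L_{-1}=\kappa^{-1}\sum_aJ^a_{-1}J^a_0$. By Riemann–Roch there is a function $f_z$, regular away from $p$ and $\infty$, which in the coordinate disk equals $(\xi-z)^{-1}$ plus a holomorphic function of $(\xi,z)$. The Ward identity for $J^a\otimes f_z$ gives
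$$\nabla_z\beta=\partial_z\beta-\kappa^{-1}\beta\circ\big(z^{-1}\Omega+Y(z)\big),\qquad\Omega=\sum_aJ^a\otimes J^a\otimes1.\tag{5}$$
Here $Y(z)$ is holomorphic, and each of its terms acts on $V_\mu\otimes V_\lambda$ as $1$, as $\Omega$, or as some $J^a\otimes1$.

Let $v_\lambda\in V_\lambda$ be a highest weight vector. For real $s$, let $N_s\subset V_\mu\otimes V_\lambda$ be the $G$-submodule generated by the vectors $v\otimes v_\lambda$, where $v$ has a weight $\nu$ with $\nu(x)\ge s$. This filtration has three properties.

- $\Omega$ preserves $N_s$, and its eigenvalues on $N_s/N_{>s}$ are $ks+O(1)$. In the light case $\Omega$ does not depend on $k$, and only $s=0$ occurs. In the heavy case $x$ is regular dominant, so the generators with $\nu(x)=s$ become highest weight vectors in the quotient. On the module generated by such a vector, $\Omega$ acts as $(\lambda,\nu)+O(1)=ks+O(1)$.

- $(J\otimes1)N_s\subset N_{s-\theta(x)}$ for $J\in\mathfrak g$. This follows from $(J\otimes1)\,h(v\otimes v_\lambda)=h\big((\mathrm{Ad}_h^{-1}J)v\otimes v_\lambda\big)$ for $h\in G$.

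- A meromorphic section $\beta$ of $\mathbb B$ is holomorphic at $z=0$ if and only if $\beta|_{N_s\otimes W}=O(z^s)$ for all $s$. Indeed, its values on the uniformization of $\mathcal M$ are the forms $\beta(\,\cdot\otimes hv_\lambda\otimes w)$, with $h\in G$ and $w$ in a spanning set of $W$. The bundle $E(V_\mu)$ is generated by the sections $z^{-\nu(x)}hv$.

Now let $\beta$ be holomorphic, and write $\beta|_{N_s\otimes W}=z^s\beta_s+o(z^s)$. The forms $\beta_s$ vanish on $N_{>s}\otimes W$. They determine the value of $\beta$ in the fiber of $\mathbb B$ at $z=0$, because all exponents lie in $\frac1e\mathbb Z$ (in $\mathbb Z$ in the light case).

Since $\theta(x)<1$, the term $Y$ in (5) contributes only $O(z^{s+1-\theta(x)})=o(z^s)$ to $z\nabla_z\beta$ on $N_s\otimes W$. So $z\nabla_z\beta$ is holomorphic, with leading terms $\beta_s\circ(s-\Omega/\kappa)$. The eigenvalues of $s-\Omega/\kappa$ on $N_s/N_{>s}$ are $O(1/k)$. Passing to a coordinate on $C'$ multiplies them by $e$ or by $1$. ∎

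For large $k$, the residues on $\mathrm{End}(\mathbb B^{\otimes n})$ therefore have eigenvalues of modulus less than one. A single-valued flat section is meromorphic at a regular singularity, and the order of a pole would be an eigenvalue of the residue. Hence *every flat endomorphism of $\mathbb B^{\otimes n}$ extends holomorphically to $C'$.*

**Lemma 3.** *The $\Theta_\gamma$ commute with the connection.*

*Proof.* (For genus zero see also [2].) Let $\widetilde{\mathcal M}_z$ be the stack of bundles in $\mathcal M$ with a trivialization on the formal disk at $p$. The loop algebra acts on it by regluing, and this lifts to an action of the affine Lie algebra $\hat{\mathfrak g}$ on $\mathcal R\otimes\mathcal L_k$. A block is the same as a $\hat{\mathfrak g}$-homomorphism from $\mathcal H_\mu$ to the sections of this bundle.

The element $\gamma=(\zeta,\sigma)$ acts on $\widetilde{\mathcal M}_z$ compatibly with moving $z$, and so commutes with $\partial_z$. As $\zeta$ is central, $\gamma$ transforms the regluing vector fields by $\sigma$. The same holds for their lifts to $\mathcal R$, since regluing at $p$ does not affect the fibers at the $p_i$.

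It also holds for their lifts to $\mathcal L_k$. Two such lifts differ by a function on $\widetilde{\mathcal M}_z$, which is constant by the argument used for (4). The discrepancy is thus a character of the perfect Lie algebra $\hat{\mathfrak g}$, and vanishes. Finally, the Sugawara operator $L_{-1}$ is $\sigma$-invariant. ∎

## 6 A test bundle

Fix $n$, and put
$$\mathcal X=(\mathcal M^{ss})^n,\qquad X=M^n,\qquad\hat\Gamma_n=\hat\Gamma\wr S_n .$$
Let $\mathbf V,\mathbf R,\mathbf L_k$ be the $n$-fold exterior tensor products of $\mathcal V,\mathcal R,\mathcal L_k$, taken over $C'$ in the case of $\mathcal V$. For $y\in\mathcal X$, write $\mathbf V_y$ for the corresponding vector bundle on $C'$. The sheaf
$$\mathcal G=(\varpi\times1)_*(\mathbf V\otimes\mathbf R\otimes\mathbf L_{k_1})$$
on $X\times C'$ is coherent and independent of $N$. By Hartogs' theorem and the Künneth formula, $\mathbb B^{\otimes n}=\mathrm{pr}_{C'*}\,\mathcal G(N)$.

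Let $y_0\in\mathcal X$ be a point as in Lemma 1, with dense representation $\rho:\pi\to K^n$. The image of $\pi'$ is also dense, because $K^n$ is connected. So $F:=\mathbf V_{y_0}$ has irreducible unitary monodromy, and is stable of degree zero.

**Lemma 4.** *For all large $N$,*
$$\boxed{\ \dim\mathrm{Hom}_{C'}(\mathbb B^{\otimes n},F)\ \le\ d:=|\hat\Gamma_n|\cdot\mathrm{rk}\,\mathbf R\ }\tag{6}$$

*Proof.* Let $\omega$ be the canonical bundle of $C'$, and consider
$$\mathcal S=R^1\mathrm{pr}_{\mathcal X*}(\mathbf V\otimes F^*\otimes\omega).$$
Its formation commutes with base change. By Serre duality, its fiber at $y$ is dual to $\mathrm{Hom}(\mathbf V_y,F)$.

*The support of $\mathcal S$ lies in the orbit $\hat\Gamma_ny_0$.* The bundle $\mathbf V_y$ is semistable, with the same rank and degree as the stable bundle $F$. So a non-zero map $\mathbf V_y\to F$ is an isomorphism. The components of $y$ are then stable, since a parabolic reduction of degree zero would give a proper sub-bundle of $\mathbf V_y$ of degree zero. Thus $y$ comes from a representation $\rho':\pi\to K^n$.

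By the Narasimhan–Seshadri theorem, a unitary operator $u$ on $(V_\mu^*)^{\otimes n}$ intertwines the actions of $\pi'$ through $\rho$ and $\rho'$. By density, $u$ conjugates the image of $K^n$ into itself, and hence onto itself. Since $\mu\ne0$, the Lie algebra $\mathfrak k^n$ acts faithfully. So $u$ induces an automorphism $\phi$ of $K^n$ that preserves this module.

After conjugating $\rho'$, we may take $\phi$ to be a permutation of the factors composed with diagram automorphisms fixing $\mu$. The homomorphisms $\mathrm{Ad}\,\rho'$ and $\mathrm{Ad}(\phi\circ\rho)$ agree on $\pi'$. They then agree on $\pi$, because $\pi'$ is normal and its image has trivial centralizer in the adjoint group. Therefore $\rho'=\zeta\cdot(\phi\circ\rho)$ for a homomorphism $\zeta:\pi\to Z^n$. Comparing the conjugacy classes at the $c_j$ shows that $(\zeta,\phi)\in\hat\Gamma_n$.

*At each point $y$ of the orbit, $\mathcal S$ has length one.* The fiber is one-dimensional, since $F$ is simple. If the length were larger, there would be a non-zero tangent vector $\xi$ at $y$ along which $\mathcal S$ has length two. The first order deformation $\mathbf V_\xi$ is an extension of $F$ by $F$. We would have $\dim\mathrm{Hom}(\mathbf V_\xi,F)=2$, so this extension would split.

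But its class is the image of $\xi$ under
$$H^1(C',\mathrm{ad}\,y)^D\longrightarrow H^1(C',\mathrm{End}\,F).$$
This map is injective, because $\mathfrak g^n$ is a direct summand of $\mathrm{End}\big((V_\mu^*)^{\otimes n}\big)$. That is a contradiction.

*Conclusion.* For large $N$ we have
$$\begin{aligned}\mathrm{Hom}(\mathbb B^{\otimes n},F)^*&\cong H^1(C',\mathbb B^{\otimes n}\otimes F^*\otimes\omega)\\&\cong H^1(X\times C',\mathcal G(N)\otimes F^*\otimes\omega)\\&\cong H^0\big(X,\varpi_*(\mathcal S\otimes\mathbf R\otimes\mathbf L_{k_1})(N)\big).\end{aligned}$$
The first line is Serre duality. The second and third use the Leray spectral sequences of the two projections, together with Serre vanishing for the fixed sheaf $\mathcal G\otimes F^*\otimes\omega$ and for its direct image on $X$. In the third line we also use that $\varpi_*$ is exact, so that it commutes with $R^1$ of the projection along $C'$.

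The sheaf in the last line is supported on $|\hat\Gamma_n|$ points, and has length at most $\mathrm{rk}\,\mathbf R$ at each. ∎

## 7 Endomorphisms

We now prove Theorem 1. Let $\mathcal X^\circ\subset(\mathcal M^\circ)^n$ consist of the tuples whose entries lie in different $\hat\Gamma$-orbits, and let $X^\circ\subset X$ be its image. The group $\hat\Gamma_n$ acts freely on $X^\circ$, and $y_0\in\mathcal X^\circ$. By Lemma 1, the complement of $\mathcal X^\circ$ in $\mathcal M^n$ has codimension at least two.

Since $k$ is allowed, $Z^n$ acts trivially on $\mathbf F:=\mathbf V\otimes\mathbf R\otimes\mathbf L_k$. So $\mathbf F$ descends to a vector bundle on $X^\circ\times C'$, where it equals $\mathcal G(N)$. Let $\mathrm{ev}:\mathrm{pr}^*\mathbb B^{\otimes n}\to\mathbf F$ be the evaluation map, and set
$$\mathrm{Ev}=(\gamma^*\mathrm{ev})_\gamma:\quad\mathrm{pr}^*\mathbb B^{\otimes n}\longrightarrow\bigoplus_{\gamma\in\hat\Gamma_n}\gamma^*\mathbf F .$$

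*For large $N$, $\mathrm{Ev}$ is surjective on $X^\circ\times C'$.* Let $f:X\to X/\hat\Gamma_n$ be the quotient map. By Serre's theorem, $f_*\mathcal G(N)$ is generated by its sections relative to $C'$. Over $X^\circ$ the map $f$ is a Galois covering, so $f^*f_*\mathbf F=\bigoplus_\gamma\gamma^*\mathbf F$. The claim follows.

*For generic $y$, every map $\mathbb B^{\otimes n}\to\mathbf V_y$ factors through $\mathrm{Ev}_y$.* For $y\in X^\circ$, the target of $\mathrm{Ev}_y$ is a direct sum of $d$ copies of $\mathbf V_y$. As $\mathrm{Ev}_y$ is surjective, the maps that factor through it form a space of dimension at least $d$. By (6) and upper semicontinuity, these are all the maps for $y$ in a Zariski neighborhood of $y_0$. We shrink the neighborhood so that $\mathbf V_y$ is also simple there.

Now let $A$ be a holomorphic endomorphism of $\mathbb B^{\otimes n}$. It is algebraic, since $C'$ is projective. The map $\mathrm{ev}\circ A$ vanishes on the sub-bundle $\ker\mathrm{Ev}$ over this neighborhood, and hence on all of $X^\circ\times C'$. Therefore
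$$\mathrm{ev}\circ A=\sum_{\gamma\in\hat\Gamma_n}a_\gamma\circ\gamma^*\mathrm{ev}\tag{7}$$
for unique regular bundle maps $a_\gamma:\gamma^*\mathbf F\to\mathbf F$.

Pull back to $\mathcal X^\circ$, and identify $\gamma^*(\mathbf V\otimes\mathbf L_k)$ with $\mathbf V\otimes\mathbf L_k$. The normalized partial trace of $a_\gamma$ over $\mathbf V$ is constant along $C'$, so it is a map $b_\gamma:\gamma^*\mathbf R\to\mathbf R$ on $\mathcal X^\circ$. Because $\mathbf V_y$ is generically simple, $a_\gamma=1\otimes b_\gamma$.

By Hartogs' theorem, $b_\gamma$ extends to $\mathcal M^n$. By (4) and Schur's lemma, it vanishes unless all the diagram automorphisms in $\gamma$ fix all the $\mu_i$, that is, unless $\gamma\in\Gamma\wr S_n$. In that case it is a constant multiple of the isomorphism used to define the operators $\Theta$.

A section is determined by its values on $\mathcal X^\circ$. So (7) expresses $A$ as a linear combination of the operators in Theorem 1. The uniqueness in (7) shows that they are linearly independent.

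These operators are flat by Lemma 3. Conversely, the commutant of $\mathcal K$ in $B^{\otimes n}$ consists of the flat endomorphisms over the punctured curve, and these are holomorphic on $C'$ by Lemma 2. This proves Theorem 1. ∎

## 8 Dimensions

The first equality in (3) is character orthogonality for a twisted group algebra.

For the second, take $n=1$ and fix $p$. Then $B$ is the space of sections of $(f_*\mathcal G_p)(N)$ on $M/\hat\Gamma$. As $\mathcal O(1)$ is defined on this quotient, $\mathcal A$ acts on the coherent sheaf $f_*\mathcal G_p$ itself, with a cocycle that does not depend on $N$.

The generic fiber of this sheaf is the direct sum of the fibers of $\mathbf F$ over a free $\hat\Gamma$-orbit. The $\Theta_\gamma$ permute the summands freely, so the generic fiber is a non-zero free $\mathcal A$-module. The multiplicity sheaf of $U_\psi$ therefore has generic rank $(\dim U_\psi/|\Gamma|)\,\mathrm{rk}\,f_*\mathcal G_p$. Comparing the leading terms of the Hilbert polynomials gives (3).

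In particular, every $\dim B_\psi$ grows like $k^{\dim M}$.

## 9 Monodromy

We need two further published results.

- The WZW blocks form a modular functor [23], and the associated mapping class group representations are semisimple [22]. For WZW models this is also a consequence of unitarity.
- Guralnick and Tiep [24, Theorem 1.4] proved Larsen's conjecture in the following form. Let $\dim W\ge5$, and let $H\subset GL(W)$ be a closed subgroup with reductive identity component. If $H$ and $GL(W)$ have the same commutant in $W^{\otimes4}$, then $H\supset SL(W)$.

The image of $\Pi$ is normal in the pure mapping class group, and $\Pi'$ is normal in $\Pi$. By Clifford's theorem, $B$ is a semisimple $\mathcal K$-module, so $\mathcal K$ is reductive.

*Proof of (2).* Take $k$ so large that Theorem 1 holds for $n=1,2,4$ and that all $\dim B_\psi\ge5$. The right inclusion holds because $\mathcal K$ commutes with $\mathcal A$.

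Choose primitive idempotents $\varepsilon_\psi\in\mathcal A$ with images $B_\psi$. Then $\varepsilon_\psi\mathcal A\varepsilon_{\psi'}$ equals $\mathbb C\varepsilon_\psi$ for $\psi=\psi'$ and vanishes otherwise. We compress the commutants given by Theorem 1 with these idempotents.

- For $n=4$, compression by $\varepsilon_\psi^{\otimes4}$ shows that $\mathrm{End}_{\mathcal K}(B_\psi^{\otimes4})$ is spanned by the permutations. By Guralnick–Tiep, $\mathcal K$ surjects onto $PGL(B_\psi)$.
- For $n=2$ and $\psi\neq\psi'$, compression by $\varepsilon_\psi\otimes\varepsilon_{\psi'}$ gives $\mathrm{End}_{\mathcal K}(B_\psi\otimes B_{\psi'})=\mathbb C$. Equivalently, $\mathrm{Hom}_{\mathcal K}(\mathrm{End}\,B_\psi,\mathrm{End}\,B_{\psi'})=\mathbb C$. So the $\mathcal K$-modules $\mathfrak{sl}(B_\psi)$ and $\mathfrak{sl}(B_{\psi'})$ are not isomorphic.

By Goursat's lemma, a closed subgroup of a product of adjoint simple groups that surjects onto each factor is a product of diagonals. The second point excludes non-trivial diagonals. Hence $\mathcal K$ surjects onto $\prod_\psi PGL(B_\psi)$, and its commutator subgroup is $\prod_\psi SL(B_\psi)$. This completes the proof of Theorem 2. ∎

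The irreducibility of the $B_\psi$ needs only the case $n=1$ and semisimplicity. It does not depend on [24], which uses the classification of finite simple groups.

*Proof of the Corollary.* (a) The commutant of $\Pi$ is the $D$-invariant part of the commutant $\mathcal A$ of $\Pi'$. The isomorphism $\gamma^*\mathcal V\cong\mathcal V$ intertwines the two $D$-actions up to the character by which $\zeta$ acts on $V_\mu^*$. So $D$ rescales $\Theta_{(\zeta,\sigma)}$ by this character or its inverse, and (a) follows.

(b) Take the Zariski closure of the linear lifts of the action of $\Pi$. By (2), the commutator subgroup of its identity component is $\prod_\psi SL(B_\psi)$. As the image of $\Pi$ is normal, the whole pure mapping class group normalizes this group. It therefore permutes the isotypic components $B_\psi\otimes U_\psi$.

Every subspace invariant under $\prod_\psi SL(B_\psi)$ has the form $\bigoplus_\psi B_\psi\otimes U'_\psi$, and the commutant of this group is $\mathcal A$. The claims follow, since $\sum_\psi\dim U_\psi\le|\Gamma|$. ∎

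## 10 Conclusions and outlook

Under condition (1), and at large level, we have reached two conclusions.

- Simple currents and diagram automorphisms account for all endomorphisms of the bundle of blocks along the curve of one light insertion, holomorphic as well as flat. The Fourier transforms of the traces of [1,2] are therefore dimensions of irreducible pieces.
- The monodromy on these pieces is as large as possible, and it is generated by moving a single point.

The statements about monodromy are topological, so they do not depend on the complex structure chosen in the proof. We have neither used nor proved the closed formulas for the traces themselves.

The following cases remain outside our results.

- The lower bound on $k$ comes from Serre vanishing and is not effective. Some bound is needed, since for $\mathfrak{sl}(2)$ at levels $1$ and $2$ the monodromy is finite.
- A non-zero light weight is essential to the method. Blocks without insertions, or with heavy insertions only, are not covered.
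- We have not treated heavy weights on the walls of the alcove, or the configurations of low genus excluded by (1).
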